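# A CONVERSE TO THE PLUG-IN PRINCIPLE WITH APPLICATIONS TO CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

An accurate estimate yields an accurate classifier. This paper proves a converse which requires no smoothness, convexity or entropy condition. For every class of densities with an integrable envelope, a rule which discriminates between two unknown members of the class implies the existence of a density estimate with the same order of risk, at the price of a logarithmic factor in the sample size. The logarithm cannot be removed. The result holds in every dominated model with an envelope, for general monotone losses, and for "oracle" inequalities as well as minimax bounds. It is even enough that the rule gains a fraction $\alpha$ of the advantage of the Bayes rule over guessing; the additional price is then of the exact order $\alpha^{-2}$. We also show that margin-adaptive fast rates for the differences of a regression class imply weak-$L_p$ bounds for regression, so that a plug-in rule attains these rates up to a subpolynomial factor.

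**1. Introduction.** This paper asks how much can be lost by solving a classification problem through estimation. Most nonparametric classifiers estimate the regression function or the class densities and insert the estimates into the Bayes rule. The spatial stagewise aggregation of Belomestny and Spokoiny [2] is a typical case: its "oracle" inequality concerns estimation, while its main application is classification. Since a classifier only has to find a sign, it is often argued that such a detour is wasteful; see Vapnik [17] and Devroye, Györfi and Lugosi [5], Section 6.7.

The known answers depend on the model. Marron [14] found that discrimination between smooth densities depends on smoothness and dimension in the same way as density estimation. Yang [18] proved that classification and regression have the same minimax rate under a sufficient condition which holds for Besov, Lipschitz and bounded variation classes. Mammen and Tsybakov [13] and Tsybakov [15] obtained fast rates for direct methods under a margin condition. Audibert and Tsybakov [1] then showed that plug-in rules attain the optimal fast rates for Hölder regression functions and regular designs; see also Chaudhuri and Dasgupta [3]. Gerber, Han and Polyanskiy [8] studied how well two unknown distributions can be separated in several specific classes.

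Some general reductions are also available. That of Langford and Zadrozny [10] bounds the *squared* estimation error by an average classification regret, and therefore loses a square root in the rate. Boosted density estimation, as in Cranko and Nock [4], needs a classifier which separates the truth from the current iterate, and the iterates need not belong to the model. We know of no earlier result which identifies the rates of the two problems for an arbitrary model.

Our main result can be described as follows. Take any class of densities bounded by a function with integral $\Lambda$. Let $R_n$ be the minimax $L_1$ risk of density estimation, and let $D_n$ be twice the minimax excess risk of discrimination between two unknown members of the class. Then, for every integer $M\ge2$ and an absolute constant $C$,

$$D_n\le 2R_n,\qquad R_{n\lceil 8\log_2M\rceil}\le CD_n+32\Lambda/M. \tag{1.1}$$

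The first inequality is the classical plug-in bound. The second says that no method, on any such class, saves more than a logarithmic factor in the sample size over the best plug-in rule. We extend it to risk bounds which depend on the unknown parameter, to rules which are only slightly better than guessing, and to fast rates. When the $L_1$ and $L_2$ rates of estimation agree, the logarithm disappears.

The difficulty is that a classifier is accurate only on average over the locations $x$, and the locations where it fails depend on the unknown pair of parameters. Thus the testing arguments for a single functional (Le Cam [11], Donoho and Liu [6]) cannot be applied point by point. We instead observe the data in stages and run the classifier, at each stage, on two draws from the current posterior. At a given location, either the classifier pays for the posterior uncertainty there, or a potential which dominates this uncertainty contracts by a fixed factor.

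Two restrictions should be kept in mind. First, both populations must be unknown. For binary regression this means that the classifier has to work on differences of functions from the model. Some such condition is necessary: for monotone regression functions, classification is polynomially easier than estimation [18]. Second, our results are existence theorems. The estimates may depend on the model, including the design, and we make no claim about their computational cost.

Section 2 introduces the setting and Section 3 describes the construction of the estimates. Section 4 states the results for classification and shows by examples that the logarithm, the factor $\alpha^{-2}$ and an envelope condition are needed. These results follow from the general theorems of Section 5. The central pointwise bound is proved in the Appendix.

**2. Estimation and comparison in a general model.** Let $(P_\theta,\theta\in\Theta)$ be a family of distributions indexed by an arbitrary set. To every $\theta$ corresponds a measurable target function $f_\theta$ on a $\sigma$-finite measure space $(\mathscr X,\nu)$. The following conditions are assumed throughout.

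(A1) The family $(P_\theta)$ is dominated by a $\sigma$-finite measure.

(A2) There is a finite measurable function $w$ such that $0\le f_\theta\le w$ for all $\theta$.

We write $\Lambda=\int w\,d\nu$. Norms refer to $\nu$, and $C$ denotes an absolute constant unless stated otherwise. Samples are i.i.d., but one observation may be an entire experiment, such as a regression with fixed design.

EXAMPLE 2.1 (*Discriminant analysis*). Here $f_\theta$ is the $\nu$-density of $P_\theta$. A new point comes from $P_\theta$ or $P_{\theta'}$ with equal probabilities, and a function $s:\mathscr X\to\{-1,1\}$ assigns it to the first population when $s=1$. The error probability is $\frac12-\frac14\int s\,(f_\theta-f_{\theta'})\,d\nu$.

EXAMPLE 2.2 (*Binary response model*). An observation is $(X,Y)$, where $X\sim\nu$, $Y\in\{0,1\}$ and $\mathbf P(Y=1\mid X=x)=f_\theta(x)$. Here $w=1$. Gaussian and Poisson responses with bounded means fit the setting in the same way. Deciding where $f_\theta>f_{\theta'}$ amounts to choosing the better of two treatments at every $x$.

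2.1. *Losses and risks.* A *loss* is a nondecreasing left-continuous function $\ell$ on $[0,\infty)$ with $\ell(0)=0$ and $\int\ell(w)\,d\nu<\infty$. It can be written as $\ell(t)=\int\mathbf 1(t>\gamma)\,d\ell(\gamma)$.

A *rule of size $n$* is a measurable, possibly randomized, function $s(x)\in\{-1,1\}$ of the point $x$ and of two independent samples of size $n$ from $P_\theta$ and $P_{\theta'}$. Its risk is

$$\mathscr D_\ell(s;\theta,\theta')=\mathbf E\int\ell(|f_\theta-f_{\theta'}|)\,\mathbf 1\{s\,(f_\theta-f_{\theta'})<0\}\,d\nu .$$

We omit the index when $\ell(t)=t$. In Example 2.1, $\mathscr D$ is twice the excess over the Bayes error. Define

$$D_n=\inf_s\sup_{\theta,\theta'}\mathscr D(s;\theta,\theta'),\qquad R_n=\inf_{\widehat f}\sup_\theta\mathbf E_\theta\|\widehat f-f_\theta\|_1,\qquad V_n=\inf_{\widehat f}\sup_\theta\mathbf E_\theta\|\widehat f-f_\theta\|_2^2,$$

where $s$ has size $n$ and $\widehat f$ uses $n$ observations.

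The plug-in rule $\operatorname{sign}(\widehat f-\widehat f')$ can be wrong only where $|f_\theta-f_{\theta'}|\le|\widehat f-f_\theta|+|\widehat f'-f_{\theta'}|$. Hence $D_n\le2R_n$. More generally, if $\mathbf E_\theta\int\ell(2|\widehat f-f_\theta|)\,d\nu\le\psi(\theta)$ for some function $\psi:\Theta\to[0,\infty)$, then the plug-in rule satisfies

$$\mathscr D_\ell(s;\theta,\theta')\le\psi(\theta)+\psi(\theta'),\qquad\theta,\theta'\in\Theta. \tag{2.1}$$

Our aim is to reverse this implication.

2.2. *Two standard lower bounds.* Let $\rho(Q,Q')=\int\sqrt{dQ\,dQ'}$ be the Hellinger affinity and $\mathscr K$ the Kullback–Leibler divergence. The inequalities used below can be found in Tsybakov [16], Chapter 2.

LEMMA 2.1. *For any probability measures $Q,Q'$ and any randomized statistic $s\in\{-1,1\}$,*

$$(Q\otimes Q')(s=1)+(Q'\otimes Q)(s=-1)\ge\tfrac12\rho^4(Q,Q').$$

PROOF. By Le Cam's inequality, the sum of the errors of a test is at least half the squared affinity of the two hypotheses. Here this affinity is $\rho^2(Q,Q')$. □

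LEMMA 2.2. *Let $N\ge16$, and let $f_{\theta_1},\ldots,f_{\theta_N}$ be at mutual $L_1$ distances at least $2\delta$. If $m\mathscr K(P_{\theta_i},P)\le\frac14\log N$ for some probability measure $P$ and all $i$, then $R_m\ge\delta/2$.*

PROOF. By Fano's inequality, the index nearest to an estimate is wrong with average probability at least $1-\frac14-\log2/\log N\ge\frac12$. On this event the loss is at least $\delta$. □

**3. Description of the construction.** Our estimates are obtained from posterior draws by a minimax argument. When several levels of accuracy are needed at once, the corresponding estimates are then aggregated pointwise.

3.1. *Replica pairs.* A *prior* always means a finitely supported distribution $\pi$ on $\Theta$. Draw $\theta\sim\pi$ and then $Z_1,Z_2,\ldots$ from $P_\theta$. Let $\mathscr F_t=\sigma(Z_1,\ldots,Z_t)$, and let $\pi_t$ be the posterior given $\mathscr F_t$.

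The *replica pair at time $t$* is $(\theta,\theta')$, where $\theta'$ is an independent draw from $\pi_t$. Given $\mathscr F_t$, the two parameters are i.i.d. with law $\pi_t$. In particular, each has the marginal law $\pi$. Put

$$\Delta_t=f_\theta-f_{\theta'},\qquad b_t=b_t(\pi)=\mathbf E\|\Delta_t\|_1 .$$

For a rule $s$ of size $n$, let $s_t$ denote its output on $Z_{t+1},\ldots,Z_{t+n}$ and a fresh sample of size $n$ from $P_{\theta'}$. Every risk bound for $s$ can be averaged over the replica pair and thus applies to $(s_t,\Delta_t)$.

3.2. *From replica pairs to estimates.* The next lemma is a version of the minimax theorem (cf. [11]).

LEMMA 3.1. *Let $\ell$ be a loss, $M\ge1$ an integer and $\phi:\Theta\to[0,\infty)$. Suppose that for every prior*

$$\mathbf E\int\ell(|\Delta_t|+w/M)\,d\nu\le\mathbf E\phi(\theta).$$

*Then there is an estimate $0\le\widehat f\le w$ based on $t$ observations such that*

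$$\mathbf E_\theta\int\ell(|\widehat f-f_\theta|)\,d\nu\le2\phi(\theta),\qquad\theta\in\Theta .$$

*If $\ell$ is convex, the factor 2 can be omitted.*

PROOF. Let the $\sigma$-finite measure $Q$ dominate the laws of the sample. Consider the set $\mathscr R$ of vectors $p=(p_0,\ldots,p_M)$ of nonnegative elements of $L_\infty(Q\otimes\nu)$ with sum one. We regard $p_j(z,x)$ as the probability of reporting the value $jw(x)/M$ at $x$ when the sample is $z$. The set $\mathscr R$ is convex and weak$^*$ compact. The risk $r(p,\theta)$ is linear in $p$, and it is weak$^*$ continuous because $\ell(w)$ is integrable.

For any prior, reporting $f_{\theta'}(x)$ rounded to the grid defines a $p\in\mathscr R$ with $\mathbf Er(p,\theta)\le\mathbf E\phi(\theta)$. Let $\Theta_0\subset\Theta$ be finite. The compact convex set of vectors $(r(p,\theta)-\phi(\theta))_{\theta\in\Theta_0}$ must then meet the nonpositive orthant, since otherwise a separating hyperplane would give a prior for which no such $p$ exists. By compactness, a single $p$ satisfies $r(p,\theta)\le\phi(\theta)$ for all $\theta\in\Theta$.

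Let $\widehat f(x)$ be the smallest median of the reported value. At least half of the probability lies at least as far from $f_\theta(x)$ as the median does, so the risk at most doubles. For convex $\ell$, take the mean instead. □

Letting $M\to\infty$, we obtain for $\Lambda<\infty$

$$R_t\le\sup_\pi b_t(\pi). \tag{3.1}$$

3.3. *Stagewise aggregation.* Suppose that estimates $\widetilde f_0,\ldots,\widetilde f_K$ and positive radii $r_0,\ldots,r_K$ are given. Put $\widehat f_0=\widetilde f_0$ and, at every point $x$,

$$\widehat f_k=\lambda_k\widetilde f_k+(1-\lambda_k)\widehat f_{k-1},\qquad\lambda_k=\bigl(1-r_k/|\widetilde f_k-\widehat f_{k-1}|\bigr)_+ .$$

This is the recursion of [2] with a different mixing weight. The idea of comparing estimates pointwise goes back to Lepski's method; see [12].

LEMMA 3.2. *For every function $f$ and every $k$,*

$$\{|\widehat f_K-f|>2r_k\}\subset\bigcup_{j\ge k}\{|\widetilde f_j-f|>r_j\}.$$

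PROOF. For $j\ge1$, the value $\widehat f_j(x)$ is the projection of $\widehat f_{j-1}(x)$ onto the interval $[\widetilde f_j(x)-r_j,\widetilde f_j(x)+r_j]$. Suppose that these intervals contain $f(x)$ for all $j\ge k$. Then $|\widehat f_k(x)-f(x)|\le2r_k$, and later projections do not increase the error. □

**4. Application to classification.** This section specializes the theorems of Section 5 to Examples 2.1 and 2.2.

4.1. *Discriminant analysis.* For $\alpha\in(0,1]$ and $\varepsilon>0$, let $n_\alpha(\varepsilon)$ be the least $n\ge0$ for which some rule of size $n$ satisfies

$$\mathbf E\int s\,(f_\theta-f_{\theta'})\,d\nu\ge\alpha\bigl(\|f_\theta-f_{\theta'}\|_1-\varepsilon\bigr),\qquad\theta,\theta'\in\Theta. \tag{4.1}$$

Up to the tolerance $\varepsilon$, such a "weak" rule gains the fraction $\alpha$ of the advantage of the Bayes rule over a coin toss.

THEOREM 4.1. *Consider any class of densities with $\Lambda<\infty$.*

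(i) *The inequalities* (1.1) *hold for all $n\ge1$ and all integers $M\ge2$.*

(ii) *Suppose that $n_\alpha(\varepsilon)\le B\varepsilon^{-p}$ for some $B,p>0$ and all $\varepsilon>0$. Then, for $\varepsilon<\Lambda/4$, we have $R_N\le2\varepsilon$ with*

$$N\le C_p\,\alpha^{-2}B\varepsilon^{-p}\log(2\Lambda/\varepsilon),$$

*where $C_p$ depends on $p$ only.*

(iii) *Let $\nu$ be a probability measure and $w$ bounded. Suppose that a positive sequence $v_n$ and a constant $c>0$ satisfy $v_{2n}\ge cv_n$, $R_n\ge cv_n$ and $V_n^{1/2}\le v_n/c$ for all $n$. Then $D_n\asymp v_n$.*

PROOF. For (i), apply Theorem 5.2 with $\ell(t)=t$ and constant $\psi$ to a nearly minimax rule. For (ii), sum the geometric series in Theorem 5.4. For (iii), Theorem 5.5 gives

$$2D_n\ge\bigl(c^2-2c^{-1}T^{-1/2}\bigr)v_{Tn}.$$

Choose for $T$ a sufficiently large fixed power of two. The upper bound is $D_n\le2R_n\le2V_n^{1/2}$. □

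REMARK 4.1. Take $M=\lceil n^{r+1}\rceil$ in (i). Then $D_n=O(n^{-r})$ implies $R_n=O((n^{-1}\log n)^r)$, and a lower bound of order $n^{-r}$ for density estimation implies one of order $(n\log n)^{-r}$ for discrimination. The hypothesis of (iii) holds, for instance, for densities bounded away from zero and infinity whose $L_1$ and $L_2$ metric entropies have the same polynomial order; see Yang and Barron [19].

REMARK 4.2. In (i), an approximate envelope suffices. If $\int(f_\theta-w)_+\,d\nu\le\delta$ for all $\theta$, use the targets $\min(f_\theta,w)$. This does not increase the risk of any rule, and it adds $\delta$ to the bound for estimation.

4.2. *"Oracle" inequalities in the binary response model.* Fix the design $\nu$ and any class $\mathscr G$ of measurable functions with values in $[0,1]$. The excess risk of a classifier $\widehat Y$, trained on $n$ observations with regression function $\eta$, is

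$$\mathscr E(\widehat Y;\eta)=\mathbf E_\eta\int|2\eta-1|\,\mathbf 1\{(2\widehat Y-1)(2\eta-1)<0\}\,d\nu .$$

THEOREM 4.2. *Let $\psi:\mathscr G\to[0,\infty)$, and suppose that some classifier based on $n$ observations satisfies*

$$\mathscr E\bigl(\widehat Y;(1+f-f')/2\bigr)\le\psi(f)+\psi(f'),\qquad f,f'\in\mathscr G .$$

*Then, for every integer $M\ge2$, some estimate based on $n\lceil8\log_2M\rceil$ observations satisfies*

$$\mathbf E_f\|\widehat f-f\|_1\le C\psi(f)+32/M,\qquad f\in\mathscr G .$$

PROOF. Given samples $(X_i,Y_i)$ from $f$ and $(X_i',Y_i')$ from $f'$, choose for each $i$ either $(X_i,Y_i)$ or $(X_i',1-Y_i')$ by a fair coin. The new sample has the regression function $(1+f-f')/2$. Train $\widehat Y$ on it. The rule $s=2\widehat Y-1$ satisfies (2.1) with $\ell(t)=t$, so Theorem 5.2 applies. □

REMARK 4.3. Let $\mathscr M_k$ consist of the linear combinations of a constant and $k$ elements of an arbitrary dictionary. This covers sparse expansions, matrices of rank $k$ and networks with $k$ hidden units. For any $1\le q\le\infty$ and any nonnegative subadditive sequence $a_k$, put

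$$\psi(\eta)=\inf_k\inf_{u\in\mathscr M_k}\{\|\eta-u\|_q+a_k\}.$$

Then $\psi((1+f-f')/2)\le\psi(f)+\psi(f')$. Thus a classifier can satisfy the "oracle" inequality $\mathscr E(\widehat Y;\eta)\le\psi(\eta)$ for all $\eta$ only if a regression estimate satisfies the corresponding inequality in $L_1$.

4.3. *Fast rates.* A bound which adapts to the margin is not subadditive and needs a separate treatment. We consider bounds of the form

$$\mathscr E(\widehat Y;\eta)\le A\gamma\,\nu\{|2\eta-1|\le\gamma\}+B\gamma^{1-p}/n,\qquad0<\gamma\le1, \tag{4.2}$$

with $p>1$ and $A,B\ge1$. If $\nu\{|2\eta-1|\le\gamma\}=O(\gamma^\beta)$, then (4.2) gives the rate $n^{-(1+\beta)/(p+\beta)}$, simultaneously for all margin exponents $\beta$. The value $p=2$ corresponds to the fast rates for classes of finite dimension, and $p>2$ to nonparametric rates as in [1].

THEOREM 4.3. *Let $n\ge2$. Suppose that some classifier satisfies* (4.2) *for all*

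$$\eta=\tfrac12+\tfrac14(f-f'-c),\qquad f,f'\in\mathscr G,\ c\in[0,1].$$

*Then there is an estimate based on at most $Cn\log^{3/2}n$ observations such that*

$$\mathbf E_f\,\nu\{|\widehat f-f|>t\}\le e^{C'\sqrt{\log n}}\,t^{-p}/n,\qquad t>0,\ f\in\mathscr G. \tag{4.3}$$

*Its plug-in classifier satisfies* (4.2) *for all $\eta\in\mathscr G$, with $A$ replaced by $1$ and $B$ by $e^{C'\sqrt{\log n}}$. Here $C'$ depends on $A$, $B$ and $p$ only.*

PROOF. For each $i$, take $(X_i,Y_i)$ with probability $1/4$, $(X_i',1-Y_i')$ with probability $1/4$, and otherwise $X_i$ with an independent Bernoulli label of mean $(1-c)/2$. This produces a sample from $\eta$, and $2\eta-1=(f-f'-c)/2$.

Let $\gamma_k=2^k/n$ for those $k\ge0$ with $\gamma_k\le1$. Inequality (4.2) at $\gamma_k/2$ gives condition (5.2) below at $\gamma_k$, with $\psi=2^{p-1}B\gamma_k^{-p}/n$. Theorem 5.3 with $M=n$ provides estimates $\widetilde f_k$, all computed from the same sample, such that

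$$\mathbf E_f\,\nu\{|\widetilde f_k-f|>L\gamma_k\}\le C'\gamma_k^{-p}/n .$$

Aggregate them as in Section 3.3 with $r_k=L\gamma_k$. By Lemma 3.2,

$$\mathbf E_f\,\nu\{|\widehat f-f|>2L\gamma_k\}\le2C'\gamma_k^{-p}/n .$$

For $2L/n\le t\le1$, the largest $k$ with $2L\gamma_k\le t$ gives the bound $2C'(4L)^pt^{-p}/n$. This bound exceeds one for smaller $t$, and the set in (4.3) is empty for $t>1$. Since $L=C\sqrt A\,e^{2\sqrt{\log n}}$, (4.3) follows.

The plug-in classifier is wrong only where $|2f-1|\le2|\widehat f-f|$. Its excess risk is therefore at most

$$\gamma\,\nu\{|2f-1|\le\gamma\}+2\,\mathbf E_f\int|\widehat f-f|\,\mathbf 1\{|\widehat f-f|>\gamma/2\}\,d\nu .$$

Integrating the tail bound (4.3) and using $p>1$ completes the proof. □

REMARK 4.4. We do not know whether $e^{C'\sqrt{\log n}}$ can be replaced by a power of $\log n$. The theorem does not cover classifiers whose guarantee holds only under one fixed margin condition.

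4.4. *Sharpness.* The following examples show that the factors in Theorems 4.1 and 4.2 are unavoidable.

EXAMPLE 4.1 (*The logarithm is necessary*). Consider the binary response model on $\mathscr X=\{(k,i):k\ge1,\ 1\le i\le2^k\}$ with $\nu\{(k,i)\}=4^{-k}$. The functions in $\mathscr G$ equal $3/4$ at one point of each row $k$ and $1/2$ elsewhere.

Estimate $f(x)$ by $3/4$ if the labels observed at $x$ have a mean above $5/8$, and by $1/2$ otherwise. If $x$ is in row $k$ and is observed $N_x$ times, Hoeffding's inequality bounds the error probability by $\mathbf Ee^{-N_x/32}\le\exp(-n4^{-k}/33)$. Two functions differ at no more than two points of each row, so

$$D_n\le\sum_k4^{-k}\exp(-n4^{-k}/33)\le C/n .$$

Likewise, the majority vote at each point satisfies the hypothesis of Theorem 4.2 with $\psi=C/n$.

Now vary only row $k\ge4$, and let $P$ correspond to the value $1/2$ on this whole row. The $2^k$ functions are at distances $4^{-k}/2$, and their divergences from $P$ are at most $4^{-k}/4$. Lemma 2.2 gives $R_n\ge4^{-k}/8$ whenever $n\le k4^k\log2$. Hence $R_n\ge cn^{-1}\log n$ for some $c>0$. The joint densities of $(X,Y)$ give the same conclusion for discriminant analysis, with $\Lambda\le2$.

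EXAMPLE 4.2 (*The price of a weak rule*). Let $0<a\le1$ and let $N\ge\max(16,1/a)$ be an integer. On $\{1,\ldots,N\}$ with the counting measure, consider the densities

$$f_i=u+(a/N)\mathbf 1_{\{i\}},\qquad u=(1-a/N)/N .$$

Here $\Lambda\le2$. Use two samples of size $N$. Put $s(x)=1$ if $x$ occurs only in the first sample, $s(x)=-1$ if it occurs only in the second, and toss a coin otherwise. For the pair $(f_i,f_j)$ with $i\ne j$,

$$\mathbf Es(i)=-\mathbf Es(j)=(1-u)^N-(1-u-a/N)^N\ge a(1-2/N)^{N-1}\ge a/9 .$$

Thus, for $\alpha=a/9$, we have $n_\alpha(\varepsilon)\le N$ for all $\varepsilon$. Also $n_\alpha(\varepsilon)=0$ for $\varepsilon\ge2a/N$.

Theorem 5.4 with $\varepsilon=a/(8N)$ gives $R_m\le a/(4N)$ for some $m\le C\alpha^{-2}N\log N$. On the other hand, the divergence of $f_i$ from the uniform law is at most $a^2/N$. By Lemma 2.2, $R_m\ge a/(2N)$ for all $m\le N\log N/(4a^2)$. The factors $\alpha^{-2}$ and $\log(\Lambda/\varepsilon)$ are therefore necessary together.

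This example also shows why both populations must be unknown. If $f_j$ is known, the rule equal to $-1$ at $j$ and to $1$ elsewhere has zero excess risk without any data.

EXAMPLE 4.3 (*The dependence on the envelope is necessary*). By the Varshamov–Gilbert bound [16], for large $d$ there are at least $2^{d/8}$ vectors $\theta\in\{\pm d^{-1/8}\}^d$ with mutual squared distances at least $d^{3/4}/2$. Let $P_\theta=\mathcal N(\theta,\mathbf I_d)$, and use the nearest neighbor rule with one observation $Z$, $Z'$ from each population.

For $X\sim P_\theta$, the statistic $|X-Z'|^2-|X-Z|^2$ has mean $r^2=|\theta-\theta'|^2$ and variance at most $32d+16r^2$. Chebyshev's inequality gives $D_1\le Cd^{-1/2}$. The densities are at $L_1$ distances at least one, and $\mathscr K(P_\theta,\mathcal N(0,\mathbf I_d))=d^{3/4}/2$. By Lemma 2.2, $R_m\ge1/4$ for all $m\le d^{1/4}/24$.

**5. Some general converses to the plug-in bound.** We return to the model of Section 2. The first two converses rest on a "propagation" property of replica pairs.

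5.1. *"Propagation" at one location.* For a prior and a rule $s$, define

$$e_t(x,\gamma)=\mathbf P\bigl(|\Delta_t(x)|>\gamma,\ s_t(x)\Delta_t(x)<0\bigr).$$

If the rule rarely errs on the sign of a large difference, then large differences themselves become rare. The proof is given in the Appendix.

THEOREM 5.1. *For every prior, every rule of size $n$, every $x\in\mathscr X$, $\gamma>0$ and all integers $t\ge0$, $T\ge1$,*

$$\mathbf P\bigl(|\Delta_{t+Tn}(x)|>3\gamma\bigr)\le\frac{1408}{T}\sum_{j=0}^{T-1}e_{t+jn}(x,\gamma)+2^{-T/4}\,\frac{w(x)}{\gamma}. \tag{5.1}$$

5.2. *The "oracle" result.* Integration of (5.1) gives the main theorem.

THEOREM 5.2. *Suppose that a rule of size $n$ satisfies* (2.1) *for a loss $\ell$ and a function $\psi$. Let $M\ge2$ be an integer and $T=\lceil8\log_2M\rceil$. Then there is an estimate based on $Tn$ observations such that, for all $\theta$,*

$$\mathbf E_\theta\int\ell\bigl(|\widehat f-f_\theta|/4\bigr)\,d\nu\le5632\,\psi(\theta)+4\int\{\ell(w/M)+\ell(w)/M\}\,d\nu .$$

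PROOF. Fix a prior and a point $x$, and write

$$\mathbf E\ell(|\Delta_{Tn}(x)|/3)=\int\mathbf P(|\Delta_{Tn}(x)|>3\gamma)\,d\ell(\gamma).$$

The range $\gamma<w(x)/M$ contributes at most $\ell(w(x)/M)$, and the range $\gamma\ge w(x)$ contributes nothing. In between, use (5.1) with $t=0$. Its last term is at most $2^{-T/4}M\le1/M$ there.

By (2.1), and because both replicas have the law $\pi$, for every $t$

$$\iint e_t(x,\gamma)\,d\ell(\gamma)\,\nu(dx)=\mathbf E\,\mathscr D_\ell(s;\theta,\theta')\le2\mathbf E\psi(\theta).$$

Consequently,

$$\mathbf E\int\ell(|\Delta_{Tn}|/3)\,d\nu\le2816\,\mathbf E\psi(\theta)+\int\{\ell(w/M)+\ell(w)/M\}\,d\nu .$$

Since $(u+v)/4\le\max(u/3,v)$, we have $\ell((u+v)/4)\le\ell(u/3)+\ell(v)$. It remains to apply Lemma 3.1 to the loss $\ell(\cdot/4)$. □

5.3. *Bounds with a margin term.* We now allow the rule an extra loss proportional to the mass of the points with a small margin. For a replica pair this mass can be close to one. A random shift of the threshold makes it small.

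THEOREM 5.3. *Let $\nu$ be a probability measure and $w=1$. Let $M\ge2$ be an integer, $\gamma\ge1/M$ and $A\ge1$. Suppose that there are rules $s^c$ of size $n$, measurable in $c\in[0,1]$, such that for all $c,\theta,\theta'$ the function $g=f_\theta-f_{\theta'}-c$ satisfies*

$$\mathbf E\int|g|\,\mathbf 1\{s^cg<0\}\,d\nu\le\gamma\bigl[A\,\nu\{|g|\le\gamma\}+\psi(\theta)+\psi(\theta')\bigr]. \tag{5.2}$$

*Then there is an estimate $0\le\widehat f\le1$ based on at most $Cn\log^{3/2}M$ observations such that, with $L=C\sqrt A\,e^{2\sqrt{\log M}}$,*

$$\mathbf E_\theta\,\nu\{|\widehat f-f_\theta|>L\gamma\}\le C\psi(\theta)+6/M,\qquad\theta\in\Theta .$$

PROOF. Fix a prior and put $G_t(u)=\mathbf E\nu\{|\Delta_t|>u\}$. We first note the "stability" property

$$G_\tau(2u)\le2G_t(u),\qquad\tau\ge t. \tag{5.3}$$

Indeed, let $(\theta,\theta')$ be the replica pair at time $\tau$, and let $\theta''$ be a further draw from $\pi_t$. Both $(\theta,\theta'')$ and $(\theta',\theta'')$ have the law of the replica pair at time $t$, so (5.3) follows from the triangle inequality.

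Let $\gamma<u\le1/4$. Consider the randomized rule $s=s^c$ with $c$ uniform on $[3u,4u]$. Where $|\Delta_\tau|>5u$, the function $g=\Delta_\tau-c$ has the sign of $\Delta_\tau$, and $|g|>u$. Also, given $\Delta_\tau$, the probability that $|g|\le\gamma$ at a point is at most $(2\gamma/u)\mathbf 1\{|\Delta_\tau|>2u\}$. By (5.2) and (5.3), for every $\tau\ge t$,

$$\int e_\tau(x,5u)\,\nu(dx)\le\frac\gamma u\Bigl[\frac{2A\gamma}{u}G_\tau(2u)+2\mathbf E\psi\Bigr]\le\frac{4A\gamma^2}{u^2}G_t(u)+2\mathbf E\psi .$$

Theorem 5.1 at the level $5u$, with $T=\lceil8\log_2M\rceil$, now gives

$$G_{t+Tn}(15u)\le\frac{5632A\gamma^2}{u^2}\,G_t(u)+y,\qquad y=2816\,\mathbf E\psi+1/M .$$

This also holds for $u>1/4$, when the left side is zero.

Put $u_k=1200\sqrt A\,\gamma\,15^k$ and $z_k=G_{kTn}(u_k)$. Then $z_0\le1$ and $z_{k+1}\le15^{-2k-2}z_k+y$. Hence

$$z_K\le15^{-K(K+1)}+2y .$$

For $K=\lceil(\log_{15}M)^{1/2}\rceil$, this is at most $5632\,\mathbf E\psi+3/M$. Apply Lemma 3.1 at time $KTn$ to the loss $\mathbf 1(\,\cdot>2u_K)$, noting that $u_K\ge1/M$. The assertion follows because $15^K\le15e^{2\sqrt{\log M}}$. □

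5.4. *"Weak" rules.* Let $\Lambda<\infty$, and let $m_t=\mathbf E(f_\theta\mid\mathscr F_t)$. Given $\mathscr F_t$ and the two samples used by $s_t$, the conditional mean of $\Delta_t$ is $m_{t+n}-m'_{t+n}$, where $m'_{t+n}$ is a copy of $m_{t+n}$ given $\mathscr F_t$. Therefore, every rule of size $n$ satisfies

$$\mathbf E\int s_t\Delta_t\,d\nu\le2\,\mathbf E\|m_{t+n}-m_t\|_1. \tag{5.4}$$

A rule with some advantage thus forces the posterior mean to move. This leads to a number of rounds of the same form as in the boosting theorem of Freund [7].

THEOREM 5.4. *Let $0<\varepsilon<\Lambda/4$, and let $n_\alpha$ be defined by* (4.1). *Then $R_N\le2\varepsilon$ for*

$$N=\bigl\lceil128\,\alpha^{-2}\log(2\Lambda/\varepsilon)\bigr\rceil\sum_{k\ge0:\ 2^k\varepsilon<\Lambda/4}n_\alpha(2^k\varepsilon),$$

*provided that this number is finite.*

PROOF. Fix a prior. Let $\lambda$ be the measure $\nu(dx)\,du$ on $\{0\le u<w(x)\}$, whose total mass is $\Lambda$. Consider the martingales $h_t(x,u)=\pi_t\{\theta:f_\theta(x)>u\}$. With the binary entropy $\mathsf h(a)=-a\log a-(1-a)\log(1-a)$, we have

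$$b_t=\int2\,\mathbf Eh_t(1-h_t)\,d\lambda\le\Lambda/2,\qquad H_t:=\int\mathbf E\,\mathsf h(h_t)\,d\lambda\ge0 .$$

By concavity, both sequences are nonincreasing. We have $\mathsf h(a)\le a\log(e/a)$, and the right side is increasing and concave on $[0,1]$. Apply this to $a=\min(h_t,1-h_t)\le2h_t(1-h_t)$. Jensen's inequality yields

$$H_t\le b_t\log(e\Lambda/b_t). \tag{5.5}$$

Next, put $I=\mathsf h(h_t)-\mathbf E(\mathsf h(h_{t+n})\mid\mathscr F_t)$. This is the conditional mean of the Kullback–Leibler divergence between the Bernoulli laws with parameters $h_{t+n}$ and $h_t$. The divergence is at least $(\sqrt{h_{t+n}}-\sqrt{h_t})^2$. Since $(\sqrt{h_{t+n}}+\sqrt{h_t})^2$ has conditional mean at most $4h_t$, the Cauchy–Schwarz inequality gives

$$\mathbf E(|h_{t+n}-h_t|\mid\mathscr F_t)\le2\sqrt{h_tI}.$$

The same holds with $1-h_t$ in place of $h_t$ on the right, and hence with $2h_t(1-h_t)$. As $m_t(x)=\int h_t(x,u)\,du$, another application of the Cauchy–Schwarz inequality gives

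$$\mathbf E\|m_{t+n}-m_t\|_1\le2\sqrt{b_t(H_t-H_{t+n})}. \tag{5.6}$$

Let $\varepsilon_k=2^k\varepsilon$, $n=n_\alpha(\varepsilon_k)$ and $J=\lceil128\alpha^{-2}\log(2\Lambda/\varepsilon)\rceil$. We claim that

$$b_t\le4\varepsilon_k\quad\text{implies}\quad b_{t+Jn}\le2\varepsilon_k .$$

Otherwise $b_\tau>2\varepsilon_k$ for all $\tau\le t+Jn$. By (4.1), (5.4) and (5.6), at these times

$$H_\tau-H_{\tau+n}\ge\frac{\alpha^2(b_\tau-\varepsilon_k)^2}{16b_\tau}\ge\frac{\alpha^2b_\tau}{64}>\frac{\alpha^2\varepsilon_k}{32}.$$

Summing over $J$ stages gives $H_t>4\varepsilon_k\log(2\Lambda/\varepsilon)$. This contradicts (5.5), because $2\varepsilon<b_t\le4\varepsilon_k$.

For the largest $k$ in the definition of $N$, we have $b_0\le\Lambda/2\le4\varepsilon_k$. Applying the claim successively down to $k=0$ gives $b_N\le2\varepsilon$. Now use (3.1). □

5.5. *Removing the logarithm.* If the $L_2$ risk is controlled, orthogonality of the increments of $m_t$ can replace the entropy.

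THEOREM 5.5. *Let $\nu$ be a probability measure and $w$ bounded. For all integers $n,T\ge1$,*

$$2D_n\ge R_{2Tn}-2\sqrt{V_{Tn}/T}.$$

PROOF. Fix a prior and a rule of size $n$ with maximal risk $D$. The left side of (5.4) is at least $b_t-2D$. Average (5.4) over $t=Tn,(T+1)n,\ldots,(2T-1)n$. Since $b_t$ is nonincreasing and martingale increments are orthogonal,

$$b_{2Tn}-2D\le2\bigl(T^{-1}\mathbf E\|m_{2Tn}-m_{Tn}\|_2^2\bigr)^{1/2}.$$

The expectation is at most the Bayes risk $\mathbf E\|f_\theta-m_{Tn}\|_2^2\le V_{Tn}$. The assertion follows from (3.1). □

## APPENDIX: PROOF OF THEOREM 5.1

The proof uses a product of four posterior probabilities as a potential. The two-factor potential $\sqrt{h(1-h)}$ is familiar from testing and from boosting; see [11] and Kearns and Mansour [9]. The extra factors deal with parameters whose values at $x$ are too close to be compared.

Fix $x$ and $\gamma$, and put $q(\theta)=\lfloor f_\theta(x)/\gamma\rfloor$. For every integer $i$ with $0\le i\le w(x)/\gamma-3$, define the parameter sets

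$$S_i=\{q=i\},\qquad U_i=\{|q-i|\le1\},\qquad B_i=\{q\ge i+3\}.$$

Then $S_i\subset U_i$ and $B_i\subset U_i^c$. The values $f_\theta(x)$ on $S_i$ and on $U_i^c$ differ by more than $\gamma$, and so do the values on $U_i$ and on $B_i$. Let

$$g_{\tau,i}=\min\{\pi_\tau(S_i),\pi_\tau(B_i)\}.$$

As the minimum of two martingales, this is a supermartingale in $\tau$. If $|\Delta_\tau(x)|>3\gamma$, then $|q(\theta)-q(\theta')|\ge3$. Hence

$$\mathbf P(|\Delta_\tau(x)|>3\gamma)\le2\sum_i\mathbf E\,\pi_\tau(S_i)\pi_\tau(B_i)\le2\sum_i\mathbf Eg_{\tau,i}. \tag{A.1}$$

For a set $E$ with $\pi_\tau(E)>0$, let $Q_E$ be the mixture of the laws $P_\theta^{\otimes n}$ under $\pi_\tau(\cdot\mid E)$. Put $\rho_\tau(E,F)=\rho(Q_E,Q_F)$, with the value zero if $E$ or $F$ has zero posterior probability. Call the time $\tau$ *slow for $i$* if

$$\rho_\tau(S_i,U_i^c)>\tfrac12\quad\text{and}\quad\rho_\tau(U_i,B_i)>\tfrac12,$$

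and let $\chi_{\tau,i}$ be the indicator of this event. It is $\mathscr F_\tau$-measurable.

LEMMA A.1. *For every $\tau$, we have $\sum_i\mathbf E\,g_{\tau,i}\chi_{\tau,i}\le352\,e_\tau(x,\gamma)$.*

PROOF. Condition on $\mathscr F_\tau$ and omit the index $\tau$. Let $\bar e$ be the conditional probability of the event defining $e_\tau(x,\gamma)$. Let $\bar e(E,F)$ be the conditional probability that this event occurs and that $(\theta,\theta')\in(E\times F)\cup(F\times E)$.

Suppose that all values $f_\theta(x)$ on one of the sets $E,F$ exceed all values on the other by more than $\gamma$. Given $(\theta,\theta')\in E\times F$, the two samples used by the rule have the law $Q_E\otimes Q_F$. Given $(\theta,\theta')\in F\times E$, their law is $Q_F\otimes Q_E$ and the correct sign is the opposite one. By Lemma 2.1,

$$\pi(E)\pi(F)\rho^4(E,F)\le2\bar e(E,F). \tag{A.2}$$

This applies to $(U_i,B_i)$. A given pair of parameters is counted for at most three values of $i$, so

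$$\sum_i\pi(U_i)\pi(B_i)\rho^4(U_i,B_i)\le6\bar e. \tag{A.3}$$

Next, split $U_i^c$ into $F_i^-=\{q\le i-2\}$ and $F_i^+=\{q\ge i+2\}$. We may assume $\pi(U_i^c)>0$. Let $v_\pm=\pi(F_i^\pm\mid U_i^c)$. Subadditivity of the square root gives

$$\rho(S_i,U_i^c)\le\sum_\pm\sqrt{v_\pm}\,\rho(S_i,F_i^\pm).$$

By the Cauchy–Schwarz and Jensen inequalities, $\rho^4(S_i,U_i^c)\le4\sum_\pm v_\pm\rho^4(S_i,F_i^\pm)$. Apply (A.2) to $(S_i,F_i^\pm)$. A pair of parameters is now counted at most twice, so

$$\sum_i\pi(S_i)\pi(U_i^c)\rho^4(S_i,U_i^c)\le8\sum_i\sum_\pm\bar e(S_i,F_i^\pm)\le16\bar e. \tag{A.4}$$

Finally,

$$g_i=g_i\pi(U_i^c)+g_i\pi(U_i)\le\pi(S_i)\pi(U_i^c)+\pi(U_i)\pi(B_i).$$

At a slow time, the fourth powers of both affinities exceed $1/16$. Thus (A.3) and (A.4) give $\sum_ig_i\chi_i\le16\cdot22\,\bar e$. Take expectations. □

LEMMA A.2. *For every $i$,*

$$\mathbf Eg_{t+Tn,i}\le\frac2T\sum_{j=0}^{T-1}\mathbf E\,g_{t+jn,i}\chi_{t+jn,i}+\frac12\,2^{-T/4}.$$

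PROOF. Omit the index $i$ and define

$$\Phi_\tau=\{\pi_\tau(S)\pi_\tau(U^c)\pi_\tau(U)\pi_\tau(B)\}^{1/4}.$$

All four factors are at least $g_\tau$, so $\Phi_\tau\ge g_\tau$. The sets $S,U^c$ are disjoint, as are $U,B$, so $\Phi_\tau\le1/2$.

By Bayes' formula, for any sets $E,F$,

$$\mathbf E\bigl(\sqrt{\pi_{\tau+n}(E)\pi_{\tau+n}(F)}\bigm|\mathscr F_\tau\bigr)=\sqrt{\pi_\tau(E)\pi_\tau(F)}\;\rho_\tau(E,F).$$

The Cauchy–Schwarz inequality therefore yields

$$\mathbf E(\Phi_{\tau+n}\mid\mathscr F_\tau)\le\Phi_\tau\sqrt{\rho_\tau(S,U^c)\rho_\tau(U,B)}\le2^{-(1-\chi_\tau)/2}\,\Phi_\tau .$$

Let $W=\sum_{j<T}\chi_{t+jn}$ be the number of slow times. Iterating the last inequality gives

$$\mathbf E\,2^{(T-W)/2}\Phi_{t+Tn}\le\mathbf E\Phi_t\le1/2 .$$

Hence $\mathbf E\,g_{t+Tn}\mathbf 1(W\le T/2)\le\frac12\,2^{-T/4}$.

On the complementary event, use $\mathbf 1(W>T/2)\le2W/T$ and the supermartingale property of $g_\tau$:

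$$\mathbf E\,g_{t+Tn}\mathbf 1(W>T/2)\le\frac2T\sum_{j<T}\mathbf E\,g_{t+Tn}\chi_{t+jn}\le\frac2T\sum_{j<T}\mathbf E\,g_{t+jn}\chi_{t+jn}.$$

Adding the two bounds proves the lemma. □

To finish the proof of Theorem 5.1, sum Lemma A.2 over the at most $w(x)/\gamma$ values of $i$ and apply Lemma A.1. This gives

$$\sum_i\mathbf Eg_{t+Tn,i}\le\frac{704}{T}\sum_{j=0}^{T-1}e_{t+jn}(x,\gamma)+\frac12\,2^{-T/4}\,\frac{w(x)}{\gamma},$$

and (5.1) follows from (A.1). □
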